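\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rep}{\operatorname{Rep}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Separation of variables for representations of powers of Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
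\maketitle

\begin{abstract}
We give a short proof of the theorem of Pal and Z\'abr\'adi on $p$-adic representations of a finite power of $\Gal(\overline{\Qp}/\Qp)$: they are classified by overconvergent multivariable $(\varphi,\Gamma)$-modules, and their Galois and Iwasawa cohomology are computed by the Herr complex and the $\psi$-complex, over both the complete and the overconvergent ring. The main point is that every representation has a period matrix which is a product of commuting one-variable period matrices. In the resulting coordinates each operator involves only its own variable, and two estimates on Laurent series replace the duality theory and the extended Robba rings of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the product of $d$ copies of $\Gal(\overline{\Qp}/\Qp)$. Z\'abr\'adi \cite{Z} extended Fontaine's theory to this group: a functor $\DD$ identifies the continuous representations of $G$ on finitely generated $\Zp$-modules with the \'etale $(\varphi,\Gamma)$-modules over a ring $\cO$ of Laurent series in $d$ variables. Pal and Z\'abr\'adi \cite{PZ} then carried over the basic theorems of the classical theory. They proved that every such representation $T$ is overconvergent, that base change from the overconvergent subring $\cO^\dagger$ to $\cO$ is an equivalence on \'etale modules, and that
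\[
H^i(G,T)\cong h^i\Phi\Gamma^\bullet(N)\cong h^i\Psi\Gamma^\bullet(N)\ ,\qquad H^i_{Iw}(G,T)\cong h^{i-d}\Psi^\bullet(N)
\]
both for $N=\DD(T)$ and for its overconvergent version $N=\DD^\dagger(T)$. The complexes here are Koszul complexes, recalled in section \ref{notations}.

Our goal is a simpler proof of all these statements (Theorems \ref{separation} and \ref{equivalence}, and Corollary \ref{summary}). We allow every prime $p$, and we treat torsion, integral and rational coefficients. The idea is to apply the theorem of Cherbonnier and Colmez not to $T$, but to the subalgebra of $\End(T)$ spanned by one factor of $G$. This yields a period matrix for that factor which commutes with all the other factors. The product of these $d$ matrices is a period matrix for $G$.

\subsection{Outline of the paper}

Section \ref{secherr} shows that the Herr complex of $\DD(T)$ computes Galois cohomology. We do this along the whole cyclotomic tower, and we write down the corestriction maps.

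In section \ref{secover} we construct the period matrix. It identifies $\DD^\dagger(T)\subseteq\DD(T)$ with $\cO^\dagger\otimes T\subseteq\cO\otimes T$, so overconvergence is immediate. Base change is fully faithful because $\psi$ divides pole orders by $p$.

In section \ref{secpsi} the same property of $\psi$ gives a compact submodule $M\subseteq\DD^\dagger(T)$ whose $\psi$-complex is quasi-isomorphic to those of both $\DD^\dagger(T)$ and $\DD(T)$. A geometric series then compares $\varphi$ with $\psi$. Finally, the inverse limit of the Herr complexes of $M$ (formed with $\psi$) along the cyclotomic tower is equal to the $\psi$-complex of $M$, shifted by $d$. This computes the Iwasawa cohomology.

\subsection{Relation to earlier proofs}

In \cite{PZ} the Iwasawa cohomology is computed through Tate duality. The residue pairing on $\DD(T)$ is not perfect for $d>1$, and this is overcome by a reduction to irreducible representations modulo $p$ and an inductive proof that certain differentials are strict. Full faithfulness is obtained there from multivariable extended Robba rings, and the overconvergent complexes are handled through rings that are overconvergent in some of the variables only. None of these tools is used below. Accordingly, we do not reprove the results of \cite{PZ} on the pairing, nor the Euler--Poincar\'e formula given there.

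We do keep two things from \cite{PZ}. Section \ref{secherr} is a condensed form of their effaceability argument, with a shorter treatment of $p=2$. Also, the determinant argument in Lemma \ref{unit} is the classical one from the Noether--Deuring theorem, which they use to find a basis adapted to one chosen variable. What we add is that, by working in the algebras spanned by the factors, one gets coordinates adapted to all the variables at once.

Carter, Kedlaya and Z\'abr\'adi \cite{CKZ} extend the equivalences to finite extensions of $\Qp$ by means of Drinfeld's lemma for perfectoid spaces, and they reduce the statement on cohomology to \cite{PZ}. Poyeton and Vanni \cite{PV} prove overconvergence in families by the Tate--Sen method. We stay in the setting of \cite{PZ}.

\subsection{Relation to the one-variable theory}

Once the variables are separated, we adapt familiar one-variable arguments, which we prove in full. The contracting property of $\psi$ and the invertibility of $\gamma-1$ on $\Ker\psi$ go back to Herr \cite{H} and to Cherbonnier and Colmez \cite{CC1,CC2}; see also \cite[Thm.\ 3.1.1]{KPX}. The module $M$ is a crude substitute for Colmez's $D^\sharp$ \cite{Col}, a version of which is used modulo $p$ in \cite{PZ}. Reaching Iwasawa cohomology as a limit of Herr complexes is Fontaine's method, presented in \cite{CC2}.

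\subsection{Notations}\label{notations}

Let $\Delta$ be a set with $d$ elements. For $\alpha\in\Delta$ let $G_\alpha$ be a copy of $\Gal(\overline{\Qp}/\Qp)$, let $H_\alpha$ be the kernel of its cyclotomic character $\chi$, and put $\Gamma_\alpha:=G_\alpha/H_\alpha$. The products over $\Delta$ are $G$, $H$ and $\Gamma$, and $C$ is the torsion subgroup of $\Gamma$. Fix $\gamma_\alpha\in\Gamma_\alpha$ such that $\chi(\gamma_\alpha)$ topologically generates $1+2p\Zp$. Let $\Gamma(n)$ be the closed subgroup generated by the $\gamma_\alpha^{p^n}$, and let $G(n)$ be its preimage in $G$. Thus $\Gamma=C\times\Gamma(0)$. We write $\Rep_{\Zp}(G)$ and $\Rep_{\Qp}(G)$ for the continuous representations on finitely generated modules. Unadorned tensor products are over $\Zp$.

Let $\cO$ be the $p$-adic completion of $\Zp[[X_\alpha\mid\alpha\in\Delta]][X_\alpha^{-1}\mid\alpha\in\Delta]$. Let $\cO^\dagger$ be the ring of Laurent series $f=\sum_{\bi\in\mathbb{Z}^\Delta}a_\bi X^\bi$ over $\Qp$ which converge on some polyannulus $r_0<|X_\alpha|<1$ and satisfy $\limsup_{\mathbf{r}\to\mathbf{1}}\sup_\bi|a_\bi|\mathbf{r}^\bi\leq1$. It is a subring of $\cO$ with $p$-adic completion $\cO$ (Lemma \ref{ring}). The operators $\varphi_\alpha$ and $\gamma\in\Gamma_\alpha$ raise $1+X_\alpha$ to the powers $p$ and $\chi(\gamma)$, and they fix the other variables.

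The analogous rings in the single variable $X_\alpha$ are $\cO_\alpha^\dagger\subset\cO_\alpha$. They are the $H_\alpha$-invariants of the usual period rings $\bA_\alpha^\dagger\subset\bA_\alpha$ (see \cite{F,CC1}; here $\bA^\dagger_\alpha=\bA_\alpha\cap\mathbf{B}^\dagger_\alpha$). All four are discrete valuation rings with uniformizer $p$. The first two have residue field $E_\alpha=\Fp((X_\alpha))$. The last two have residue field $E_\alpha^{sep}$, on which $G_\alpha$ acts continuously for the valuation topology, with $H_\alpha=\Gal(E_\alpha^{sep}/E_\alpha)$. Put
\[
\bA^\dagger:=\cO^\dagger\otimes_{\bigotimes_\alpha\cO_\alpha^\dagger}\bigotimes_\alpha\bA_\alpha^\dagger\ ,\qquad\bA:=\varprojlim_r\bA^\dagger/p^r\ ,
\]
\[
\DD^\dagger(T):=(\bA^\dagger\otimes T)^H\ ,\qquad\DD(T):=(\bA\otimes T)^H\ .
\]
These are the rings and functors of \cite{Z,PZ}.

An \emph{\'etale module} over $\cO$ or $\cO^\dagger$ is a finitely generated module $N$ with commuting semilinear actions of $\Gamma$ and the $\varphi_\alpha$, such that each $\varphi_\alpha^*N\to N$ is bijective. The \'etale modules over $\cO[1/p]$ or $\cO^\dagger[1/p]$ are those of the form $N[1/p]$. An element $x\in N$ has a unique expression $\sum_{j=0}^{p-1}(1+X_\alpha)^j\varphi_\alpha(x_j)$, and one puts $\psi_\alpha(x):=x_0$. This left inverse of $\varphi_\alpha$ commutes with $\Gamma$, and with $\varphi_\beta$ and $\psi_\beta$ for $\beta\neq\alpha$.

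We write $K(f_1,\dots,f_r;N)$ for the Koszul complex, in degrees $0,\dots,r$, of commuting endomorphisms of $N$. Adjoining an operator amounts to taking a shifted mapping cone. Hence it preserves any quasi-isomorphism commuting with that operator, and a Koszul complex is acyclic if one of its operators is bijective. With $\alpha$ running through $\Delta$, put
\begin{align*}
\Phi^\bullet(N)&:=K(\varphi_\alpha-1;N)\ ,\\
\Phi\Gamma^\bullet(N)&:=K(\varphi_\alpha-1,\gamma_\alpha-1;N^C)\ ,\\
\Phi\Gamma_n^\bullet(N)&:=K(\varphi_\alpha-1,\gamma_\alpha^{p^n}-1;N)\ .
\end{align*}
Replacing each $\varphi_\alpha$ by $\psi_\alpha$ defines $\Psi^\bullet$, $\Psi\Gamma^\bullet$ and $\Psi\Gamma_n^\bullet$. The Iwasawa cohomology is the limit $H^i_{Iw}(G,T):=\varprojlim_nH^i(G(n),T)$ along corestriction. As usual, $H^i_{Iw}(G,T[1/p]):=H^i_{Iw}(G,T)[1/p]$.

Beyond standard facts on Galois cohomology we quote two theorems. Both are also inputs to \cite{PZ}.
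\begin{itemize}
\item[(CC)] Let $d=1$ and $T\in\Rep_{\Zp}(G)$. Then $\DD(T)$ generates $\bA\otimes T$ over $\bA$ (Fontaine \cite{F}), and $\DD^\dagger(T)[1/p]$ spans $\DD(T)[1/p]$ over $\cO[1/p]$ (Cherbonnier--Colmez \cite{CC1}).
\item[(Z)] The functor $\DD$ is an equivalence from $\Rep_{\Zp}(G)$ to the category of \'etale modules over $\cO$ (Z\'abr\'adi \cite{Z}).
\end{itemize}
The second is used only in Theorem \ref{equivalence}.

\section{Galois cohomology and the Herr complex}\label{secherr}

\subsection{Torsion coefficients}

In this subsection $T$ is any discrete $p$-primary $G$-module. The first lemma is due to \cite{Z,PZ}; we include a proof.

\begin{lem}\label{Hcohom}
The $H$-module $\bA\otimes T$ is acyclic, and $T\to\Phi^\bullet(\bA\otimes T)$ is a quasi-isomorphism. Hence $\DD$ is exact on discrete $p$-primary modules, and $h^i\Phi^\bullet(\DD(T))\cong H^i(H,T)$.
\end{lem}
\begin{proof}
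As $\bA$ is flat over $\Zp$, direct limits and d\'evissage reduce us to a finite $T$ with $pT=0$. The ring $E_\Delta^{sep}:=\bA/p$ is the union, over the finite Galois extensions $E'_\alpha=k_\alpha((Y_\alpha))$ of the $E_\alpha$, of the rings
\[
E'_\Delta:=\cO/p\otimes_{\bigotimes_\alpha E_\alpha}\bigotimes_\alpha E'_\alpha=\Big(\bigotimes_\alpha k_\alpha\Big)[[Y_\alpha\mid\alpha\in\Delta]][Y_\alpha^{-1}\mid\alpha\in\Delta]\ .
\]
By the normal basis theorem $E'_\Delta$ is an induced module for $\prod_\alpha\Gal(E'_\alpha/E_\alpha)$. So is $E'_\Delta\otimes T$, once $H$ acts on $T$ through this quotient. Acyclicity follows in the limit.

Fix $\alpha$. On the series in $E'_\Delta$ involving only positive powers of $Y_\alpha$, the map $1-\varphi_\alpha$ has the inverse $\sum_{j\geq0}\varphi_\alpha^j$. Dividing by these series and passing to the limit, we see that $\varphi_\alpha-1$ has the same kernel and cokernel on $E_\Delta^{sep}$ as on $(E_\alpha^{sep}/\mathfrak{m})\otimes E^{sep}_{\Delta\setminus\{\alpha\}}$, where $\mathfrak{m}$ consists of the elements of positive valuation. Now $\varphi_\alpha-1$ is bijective on $\mathfrak{m}$, and it is surjective on $E_\alpha^{sep}$ with kernel $\Fp$. So it is surjective on $E_\Delta^{sep}$ with kernel $E^{sep}_{\Delta\setminus\{\alpha\}}$. By induction $\Phi^\bullet(E_\Delta^{sep})$ is a resolution of $\Fp$, and we tensor it with $T$ over $\Fp$.
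\end{proof}

\begin{lem}\label{Cacyclic}
An $\cO^\dagger$-module $N$ with a semilinear action of $C$ is $C$-acyclic.
\end{lem}
\begin{proof}
Put $e:=1/|C|$ if $p$ is odd, and $e:=\prod_\alpha(-X_\alpha^{-1})$ if $p=2$. Then $\sum_{s\in C}s(e)=1$; for $p=2$ this follows from $X^{-1}+((1+X)^{-1}-1)^{-1}=-1$. So the identity of $N$ is the norm $\sum_ss\circ e\circ s^{-1}$ of an additive endomorphism, and $N$ is a direct summand of an induced module.
\end{proof}

We shall combine this with the fact that taking $C$-invariants preserves quasi-isomorphisms between bounded complexes of $C$-acyclic modules.

The complex $\Phi\Gamma_n^\bullet(N)$ is a sum of copies of $N$ indexed by pairs $(R,S)$ of subsets of $\Delta$, where $R$ refers to the $\varphi_\alpha$ and $S$ to the $\gamma_\alpha$. Put $\nu_{\alpha,n}:=\sum_{j=0}^{p-1}\gamma_\alpha^{jp^n}$. Since $(\gamma_\alpha^{p^n}-1)\nu_{\alpha,n}=\gamma_\alpha^{p^{n+1}}-1$, there is a morphism of complexes
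\begin{equation}\label{nu}
\nu_n\colon\Phi\Gamma_{n+1}^\bullet(N)\to\Phi\Gamma_n^\bullet(N)\ ,\qquad\text{given by }\prod_{\alpha\notin S}\nu_{\alpha,n}\text{ on the copy }(R,S)\ .
\end{equation}
The same formula defines $\nu_n\colon\Psi\Gamma_{n+1}^\bullet(N)\to\Psi\Gamma_n^\bullet(N)$.

\begin{thm}\label{herrtors}
On discrete $p$-primary $G$-modules there are isomorphisms of $\delta$-functors
\[
H^i(G,T)\cong h^i\Phi\Gamma^\bullet(\DD(T))\ ,\qquad H^i(G(n),T)\cong h^i\Phi\Gamma_n^\bullet(\DD(T))\ ,
\]
under which $\nu_n$ induces the corestriction.
\end{thm}
\begin{proof}
By the two lemmas, the right hand sides are $\delta$-functors that agree with the left hand sides in degree $0$. The module $T$ embeds in the module $I=\mathcal{C}(G,T)$ of locally constant functions, which is acyclic for every closed subgroup of $G$. It is enough to show that the right hand sides vanish on $I$ for $i>0$. Indeed, all four $\delta$-functors are then universal, and $\nu_n$ induces the corestriction because it does so in degree $0$.

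By Lemma \ref{Hcohom} the map $\mathcal{C}(\Gamma,T)=I^H\to\Phi^\bullet(\DD(I))$ is a quasi-isomorphism. It remains one on $C$-invariants, by Lemma \ref{Cacyclic} and since $I^H$ is induced. In both cases we are left with the Koszul complex of the $d$ difference operators on $\mathcal{C}(\Zp^d,W)$, for some $p$-primary group $W$. The difference operator on $\mathcal{C}(\Zp,W)$ has kernel $W$. It is surjective: if $f$ has period $p^a$ and is killed by $p^b$, then $x\mapsto\sum_{0\leq j<x}f(j)$ has period $p^{a+b}$. By induction on $d$, the Koszul complex is a resolution of $W$.
\end{proof}

\subsection{$p$-adic coefficients}

\begin{cor}\label{herr}
For $T\in\Rep_{\Zp}(G)$ there are natural isomorphisms as in Theorem \ref{herrtors}, under which $\nu_n$ induces the corestriction.
\end{cor}
\begin{proof}
Let $G'$ be $G$ or $G(n)$. It is a product of absolute Galois groups of $p$-adic fields, so the groups $H^i(G',T/p^r)$ are finite by \cite[Thm.\ 7.1.8]{NSW} and the Hochschild--Serre spectral sequence. The complex of continuous cochains of $T$ is the inverse limit of those of the $T/p^r$, and the same is true of the Herr complex. The transition maps are surjective (for the Herr complex, by Lemmas \ref{Hcohom} and \ref{Cacyclic}). By finiteness the $\varprojlim^1$ terms vanish, so both complexes have cohomology $\varprojlim_rH^i(G',T/p^r)$.
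\end{proof}

\section{Overconvergence}\label{secover}

\subsection{Valuations on the overconvergent ring}

Let $T$ be a finitely generated $\Zp$-module, and put $\ord(t):=\sup\{r\mid t\in p^rT\}$. The elements of $\cO\otimes T$ are the series $x=\sum_\bi t_\bi X^\bi$, with $t_\bi\in T$, whose exponents are bounded below modulo each power of $p$. For $\alpha\in\Delta$ and an integer $c\geq1$ put
\[
v_{\alpha,c}(x):=\inf_\bi\big(c\ord(t_\bi)+i_\alpha\big)\in\mathbb{Z}\cup\{\pm\infty\}\ .
\]
This is ultrametric and nondecreasing in $c$, and it equals $+\infty$ only for $x=0$. For any bilinear product on the coefficients we have $v_{\alpha,c}(xy)\geq v_{\alpha,c}(x)+v_{\alpha,c}(y)$, provided neither term is $-\infty$.

\begin{lem}\label{ring}
\begin{enumerate}
\item[(a)] $\cO^\dagger\otimes T$ is the set of those $x\in\cO\otimes T$ such that, for some $c$, we have $v_{\alpha,c}(x)>-\infty$ for all $\alpha$.
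\item[(b)] If $x\in\cO^\dagger\otimes T$ and only exponents $i_\alpha\geq k$ occur in $x$ modulo $p$, then $v_{\alpha,c}(x)\geq k$ for all large $c$.
\item[(c)] $\cO/\cO^\dagger$ is a $\Qp$-vector space, and $p$ lies in the Jacobson radical of $\cO^\dagger$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $T=\Zp$. At the radii $r_\alpha=p^{-s_\alpha}$ the term $a_\bi X^\bi$ has valuation $\ord(a_\bi)+\sum_\alpha s_\alpha i_\alpha$. Let $f\in\cO^\dagger$. Letting all $s_\alpha\to0$ in a single term shows $a_\bi\in\Zp$. Moreover, all terms have valuation $\geq-1$ when the $s_\alpha$ are small. Taking $s_\alpha=1/c$ with $c$ large, and letting the other $s_\beta\to0$, gives $v_{\alpha,c}(f)\geq-c$. In particular $f\in\cO$. Conversely, if $v_{\alpha,c}(f)\geq-k$ for all $\alpha$ and $c\sum_\alpha s_\alpha<1$, then
\[
\ord(a_\bi)+\sum_\alpha s_\alpha i_\alpha\ \geq\ \sum_\alpha s_\alpha\big(c\ord(a_\bi)+i_\alpha\big)\ \geq\ -k\sum_\alpha s_\alpha\ .
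\]
This bound holds on an open set of radii, so $f$ converges there, and $f\in\cO^\dagger$. This description shows $\cO^\dagger\cap p\cO=p\cO^\dagger$ and $\cO^\dagger+p\cO=\cO$. So $p$ is bijective on $\cO/\cO^\dagger$, and (a) follows for $T=\mathbb{Z}/p^r$ and hence for all $T$.

For (b), let $v_{\alpha,c_0}(x)>-\infty$ and $c\geq c_0$. The terms divisible by $p$ contribute at least $v_{\alpha,c_0}(x)+c-c_0$ to $v_{\alpha,c}(x)$, and the others contribute at least $k$. Finally, if $f\in p\cO^\dagger$, then (b) gives $v_{\alpha,c}(f)\geq0$ for all $\alpha$ and large $c$. Hence $\sum_{j\geq0}f^j\in\cO^\dagger$, which completes (c).
\end{proof}

View elements of $\cO\otimes T$ as series in the $X_\beta$ ($\beta\neq\alpha$) with coefficients in $\cO_\alpha\otimes T$. We say that an operator $L$ \emph{involves only $X_\alpha$} if it applies one fixed $\Zp$-linear endomorphism of $\cO_\alpha\otimes T$ to each coefficient. Such an operator preserves the divisibility of each coefficient by powers of $p$, so
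\begin{equation}\label{other}
v_{\beta,c}(Lx)\geq v_{\beta,c}(x)\qquad\text{for all }\beta\neq\alpha\text{ and all }c\ .
\end{equation}
If $\sigma$ is an operator on one of our rings, then $\sigma^0:=\sigma\otimes1$ denotes its action on the first factor of a tensor product. The operators $\varphi_\alpha^0$, $\psi_\alpha^0$ and $\gamma^0$ ($\gamma\in\Gamma_\alpha$) on $\cO\otimes T$ involve only $X_\alpha$.

\begin{lem}\label{basic}
For $x\in\cO\otimes T$ and $\gamma\in\Gamma_\alpha$ we have
\[
v_{\alpha,c}(\psi_\alpha^0x)\geq\lfloor v_{\alpha,pc}(x)/p\rfloor\ ,\qquad v_{\alpha,pc}(\varphi_\alpha^0x)\geq p\,v_{\alpha,c}(x)\ ,\qquad v_{\alpha,c}(\gamma^0x)\geq v_{\alpha,c}(x)\ .
\]
In particular, these operators preserve $\cO^\dagger\otimes T$.
\end{lem}
\begin{proof}
The operators may be computed term by term, so it suffices to treat the powers of $X=X_\alpha$. Write $\varphi(X)=X^p+pg$ with $g\in\Zp[X]$. For $q\in\mathbb{Z}$ and $0\leq l<p$, the binomial series gives
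\[
\psi(X^{pq+l})=\sum_{j\geq0}\binom{q}{j}(-p)^jX^{q-j}\psi(g^jX^l)\ ,\qquad\varphi(X^q)=\sum_{j\geq0}\binom{q}{j}(pg)^jX^{p(q-j)}\ .
\]
As $\psi$ preserves $\Zp[[X]]$, the first series has $v_{\alpha,c}\geq q$. The second has $v_{\alpha,pc}\geq pq$. Lastly, $\gamma(X^q)\in X^q\Zp[[X]]$.
\end{proof}

\subsection{Separation of variables}

\begin{lem}\label{invariants}
For a finitely generated $\Zp$-module $T$, the invariants of the operators $h^0$ ($h\in H$) on $\bA^\dagger\otimes T$ and on $\bA\otimes T$ are $\cO^\dagger\otimes T$ and $\cO\otimes T$, respectively.
\end{lem}
\begin{proof}
We have $(N\otimes_{\cO_\alpha^\dagger}\bA_\alpha^\dagger)^{H_\alpha}=N$ for every $\cO_\alpha^\dagger$-module $N$ with trivial action. Indeed, this holds for $\cO_\alpha^\dagger$ and $E_\alpha$, and for $\cO_\alpha^\dagger/p^r$ by d\'evissage. So it holds for finitely generated $N$, and by flatness it passes to filtered unions. Applying this for each $\alpha$ in turn gives the first claim. The second follows from the first for $T/p^r$ by taking the inverse limit.
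\end{proof}

Now let $(T,\rho)\in\Rep_{\Zp}(G)$, and let $B_\alpha\subseteq\End(T)$ be the $\Zp$-span of $\rho(G_\alpha)$. It is a finite $\Zp$-algebra, and \emph{$B_\alpha$ commutes with $B_\beta$ for $\alpha\neq\beta$}. We regard $B_\alpha$ as an object of $\Rep_{\Zp}(G_\alpha)$ through left multiplication.

\begin{lem}\label{unit}
The algebra $\bA_\alpha^\dagger\otimes B_\alpha$ contains a unit $U_\alpha$ fixed by the diagonal action of $H_\alpha$.
\end{lem}
\begin{proof}
We drop $\alpha$ and work in one variable. By (CC), $\DD^\dagger(B)[1/p]$ is $p$-adically dense in $\DD(B)[1/p]$. The quotient $\DD(B)/\DD^\dagger(B)$ is torsion free, since it embeds in the $\Qp$-vector space $(\bA/\bA^\dagger)\otimes B$. Hence $\DD(B)=\DD^\dagger(B)+p\DD(B)$. By (CC) again, there are $u_1,\dots,u_r\in\DD^\dagger(B)$ whose reductions $\bar u_j$ span $E^{sep}\otimes B$ over $E^{sep}$.

The determinant of left multiplication by $\sum_jz_j\bar u_j$ on $E^{sep}\otimes B$ is a polynomial in $z_1,\dots,z_r$. It is nonzero, as it takes the value $1$ at some point of $(E^{sep})^r$. Since $E$ is infinite, it is nonzero at some point of $E^r$. Lift this point to $(z_j)\in(\cO^\dagger)^r$. Then $U:=\sum_jz_ju_j$ is invariant and is a unit modulo $p$. It is a unit by Nakayama's lemma over the local ring $\bA^\dagger$.
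\end{proof}

\begin{thm}\label{separation}
Multiplication by $U:=\prod_\alpha U_\alpha$ gives isomorphisms
\[
\cO^\dagger\otimes T\xrightarrow{\ \sim\ }\DD^\dagger(T)\ ,\qquad\cO\otimes T\xrightarrow{\ \sim\ }\DD(T)\ .
\]
In these coordinates each $\sigma\in\Gamma_\alpha\cup\{\varphi_\alpha\}$ acts as $P_\sigma\sigma^0$, for a unit $P_\sigma$ of $\cO_\alpha^\dagger\otimes B_\alpha$. In particular $T$ is overconvergent: $\DD^\dagger(T)$ is \'etale, it is free of the same rank as $T$ if $T$ is free, and $\cO\otimes_{\cO^\dagger}\DD^\dagger(T)\cong\DD(T)$.
\end{thm}
\begin{proof}
Put $\rho(\varphi_\alpha):=1$, so that any $\sigma\in G_\alpha\cup\{\varphi_\alpha\}$ acts diagonally as $\rho(\sigma)\sigma^0$. Define $P_\sigma:=U_\alpha^{-1}\sigma(U_\alpha)$. Both $U_\alpha$ and $\sigma(U_\alpha)$ are $H_\alpha$-invariant units, so for $h\in H_\alpha$ the ring automorphism $h^0$ multiplies each of them on the left by $\rho(h)^{-1}$. Thus $h^0$ fixes $P_\sigma$ and $P_\sigma^{-1}$, and these lie in $\cO_\alpha^\dagger\otimes B_\alpha$ by Lemma \ref{invariants} for $d=1$. For $\sigma\in G_\alpha$, the unit $P_\sigma$ depends only on the image of $\sigma$ in $\Gamma_\alpha$.

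For $\beta\neq\alpha$, the element $U_\beta$ is fixed by $\sigma^0$ and commutes with $\rho(\sigma)$ and $U_\alpha$. Therefore
\[
\sigma(Ux)=\Big(\prod_{\beta\neq\alpha}U_\beta\Big)\sigma(U_\alpha)\,\sigma^0(x)=UP_\sigma\sigma^0(x)
\]
for $x$ in $\bA^\dagger\otimes T$ or $\bA\otimes T$. For $\sigma\in H_\alpha$ we have $P_\sigma=1$. So $Ux$ is $H$-invariant if and only if $x$ is fixed by all the $h^0$, and Lemma \ref{invariants} gives the two isomorphisms. The modules are \'etale because $P_{\varphi_\alpha}$ is a unit.
\end{proof}

\begin{rem}
In these coordinates $\psi_\alpha=\psi_\alpha^0\circ P_{\varphi_\alpha}^{-1}$. Hence, for every $\alpha$ simultaneously, the operators $\varphi_\alpha$, $\psi_\alpha$ and $\gamma\in\Gamma_\alpha$ on $\DD(T)$ involve only $X_\alpha$, and so satisfy \eqref{other}.
\end{rem}

\subsection{Base change is an equivalence}

\begin{thm}\label{equivalence}
The functor $N\mapsto\widehat N:=\cO\otimes_{\cO^\dagger}N$ is an equivalence from \'etale modules over $\cO^\dagger$ to \'etale modules over $\cO$. Hence $\DD^\dagger$ is an equivalence from $\Rep_{\Zp}(G)$ to \'etale modules over $\cO^\dagger$. The same holds for $\cO^\dagger[1/p]$, $\cO[1/p]$ and $\Rep_{\Qp}(G)$.
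\end{thm}
\begin{proof}
Essential surjectivity follows from (Z) and Theorem \ref{separation}.

\emph{Step 1. As a module, any \'etale $N$ has the form $\cO^\dagger\otimes T$.} By the same two results we may write $\widehat N=\cO\otimes T$. Put $Q:=\cO/\cO^\dagger$. In the exact sequence
\[
\Tor_1^{\cO^\dagger}(Q,N)\to N\to\widehat N\to Q\otimes_{\cO^\dagger}N\to0
\]
the terms involving $Q$ are $\Qp$-vector spaces. So $N\to\widehat N$ is bijective modulo $p$, and surjective on $p^r$-torsion for all $r$. Decomposing $T$ into cyclic modules, we find a $\Zp$-linear map $T\to N$ that agrees modulo $p$ with $t\mapsto1\otimes t\in\widehat N$. The induced map $\cO^\dagger\otimes T\to N$ is surjective by Nakayama's lemma and Lemma \ref{ring}(c). Its base change is a surjective endomorphism of the finitely generated $\cO$-module $\cO\otimes T$, and is therefore injective. Since $\cO^\dagger\otimes T\subseteq\cO\otimes T$, the map itself is injective.

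In particular $N\subseteq\widehat N$, so base change is faithful. Moreover, $N$ and $\widehat N$ have the same $p$-power torsion, and their quotients by it are free.

\emph{Step 2. Any morphism $\widehat N_1\to\widehat N_2$ maps $N_1$ into $N_2$.} By Step 1 we may divide by the torsion and assume that $N_1$ and $N_2$ are free. Choose bases and fix $\alpha$. Let $F$ be the matrix of the morphism, and let $A_1,A_2$ be the matrices of $\varphi_\alpha$, which are invertible over $\cO^\dagger$. From $FA_1=A_2\varphi_\alpha(F)$ we get
\[
F=\psi_\alpha(A_2^{-1}FA_1)\ .
\]
Choose $c,k\geq1$ with $v_{\alpha,c}(A_2^{-1})+v_{\alpha,c}(A_1)\geq-k$. For $r\geq1$ put $w:=v_{\alpha,c}(F\bmod p^r)$, which is not $-\infty$. Lemma \ref{basic} gives $w\geq\lfloor(w-k)/p\rfloor$, whence $w\geq-k-1$. This bound is independent of $r$, so $v_{\alpha,c}(F)\geq-k-1$. As $\alpha$ was arbitrary, $F$ has entries in $\cO^\dagger$.

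The rational statement follows, since a morphism between free modules becomes integral after multiplication by a power of $p$, and every object of $\Rep_{\Qp}(G)$ has a stable lattice.
\end{proof}

\section{Cohomology via the operators $\psi_\alpha$}\label{secpsi}

Fix $T\in\Rep_{\Zp}(G)$. Using Theorem \ref{separation}, we identify $D^\dagger:=\DD^\dagger(T)$ with $\cO^\dagger\otimes T$ and $D:=\DD(T)$ with $\cO\otimes T$.

\subsection{A compact model for the $\psi$-complex}

\begin{lem}\label{estimates}
There are integers $c,k,m\geq1$ such that for all $\alpha\in\Delta$, $c'\geq c$, $n\geq m$ and $x\in D^\dagger$ we have
\begin{align}
v_{\alpha,c'}(\psi_\alpha x)&\geq\min\big(v_{\alpha,pc'}(x)+1,\,-k\big)\ ,\label{estpsi}\\
v_{\alpha,c'}\big((\gamma_\alpha^{p^n}-1)x\big)&\geq v_{\alpha,c'}(x)+2\ .\label{estgamma}
\end{align}
\end{lem}
\begin{proof}
Both statements survive increasing $c$, $k$ and $m$, so we may treat each inequality and each $\alpha$ separately.

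Choose $c$ and $k$ with $v_{\alpha,c}(P_{\varphi_\alpha}^{-1})\geq1-k$. Let $w$ be the right hand side of \eqref{estpsi}. As $w<0$, we have
\[
v_{\alpha,pc'}(P_{\varphi_\alpha}^{-1}x)\geq\big(v_{\alpha,pc'}(x)+1\big)-k\geq2w\geq pw\ .
\]
Now \eqref{estpsi} follows from Lemma \ref{basic}.

The reduction of $P_\gamma=U_\alpha^{-1}\gamma(U_\alpha)$ modulo $p$ depends continuously on $\gamma\in\Gamma_\alpha$ for the $X_\alpha$-adic topology. So for $m$ large and $\tau:=\gamma_\alpha^{p^m}$, each of $P_\tau$, $\tau(X_\alpha)/X_\alpha$ and $X_\alpha/\tau(X_\alpha)$ reduces modulo $p$ to $1$ plus terms of degree $\geq2$. By Lemma \ref{ring}(b), these three elements $u$ satisfy $v_{\alpha,c}(u-1)\geq2$ for large $c$. This condition is stable under products. Since
\[
(\tau-1)(tX^\bi)=\Big(P_\tau\,\big(\tau(X_\alpha)/X_\alpha\big)^{i_\alpha}-1\Big)tX^\bi\ ,
\]
we obtain \eqref{estgamma} for $n=m$. For $n\geq m$, the operator $\gamma_\alpha^{p^n}-1$ is an integral polynomial in $\tau-1$ without constant term.
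\end{proof}

Fix such $c$, $k$ and $m$, and put
\[
M:=\{x\in D\mid v_{\alpha,c}(x)\geq-k\text{ for all }\alpha\in\Delta\}\subseteq D^\dagger\ .
\]
By Lemma \ref{estimates} and \eqref{other}, $M$ is stable under all $\psi_\alpha$ and all $\gamma_\alpha^{p^n}$ with $n\geq m$. Explicitly, $M=\prod_\bi p^{e(\bi)}T\cdot X^\bi$, where $e(\bi)$ is the least integer $e\geq0$ with $ce+i_\alpha\geq-k$ for all $\alpha$. So $M$ is $p$-adically complete, and it is compact in the product topology.

Each of the operators $L$ just listed is continuous on $M$. Indeed, modulo $p^rD$ the exponents occurring in $M$ are uniformly bounded below, and $v_{\alpha,c}(L(tX_\alpha^i))\to\infty$ as $i\to\infty$, uniformly in $t$, by Lemma \ref{basic}. Since $L$ involves only $X_\alpha$, each coefficient of $Lx$ modulo $p^r$ depends on only finitely many coefficients of $x$ modulo $p^r$.

\begin{pro}\label{compact}
The inclusions $\Psi^\bullet(M)\to\Psi^\bullet(D^\dagger)\to\Psi^\bullet(D)$ are quasi-isomorphisms.
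\end{pro}
\begin{proof}
For $S\subseteq\Delta$ let $M_S$ be the set of $x\in D^\dagger$ with $v_{\alpha,c}(x)\geq-k$ for all $\alpha\in S$. It is stable under every $\psi_\beta$, and we have $M_\emptyset=D^\dagger$ and $M_\Delta=M$. Let $x\in M_S$ and $\alpha\notin S$. For some $j$ we have $v_{\alpha,p^jc}(x)>-\infty$, so $v_{\alpha,c}(\psi_\alpha^jx)>-\infty$ by \eqref{estpsi}. As $v_{\alpha,pc}\geq v_{\alpha,c}$, each further application of $\psi_\alpha$ raises $v_{\alpha,c}$ until it is at least $-k$. Thus $\psi_\alpha$ is locally nilpotent on $M_S/M_{S\cup\{\alpha\}}$. So $\psi_\alpha-1$ is bijective on this quotient, whose $\psi$-complex is therefore acyclic. Adding the elements of $\Delta$ one by one shows that the first map is a quasi-isomorphism.

It follows that the cone of $\Psi^\bullet(M)\to\Psi^\bullet(D)$ has the same cohomology as $\Psi^\bullet(D/D^\dagger)$. This cohomology is $p$-divisible by Lemma \ref{ring}(c). Starting from any cocycle $z_0$ of the cone, we can therefore write $z_j=pz_{j+1}+\partial y_j$ with cocycles $z_j$. The terms of the cone are $p$-adically complete and separated, so $z_0=\partial\big(\sum_jp^jy_j\big)$. Hence the cone is acyclic.
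\end{proof}

\subsection{Passing from $\varphi$ to $\psi$}

\begin{lem}\label{kerpsi}
For all $\alpha\in\Delta$ and $n\geq0$, the operator $\gamma_\alpha^{p^n}-1$ is bijective on the kernel of $\psi_\alpha$ in $D^\dagger$, and on its kernel in $D$.
\end{lem}
\begin{proof}
As $D=\varprojlim_r\DD^\dagger(T/p^r)$, it suffices to treat $D^\dagger$. As $\gamma_\alpha^{p^n}-1$ divides $\gamma_\alpha^{p^{n+1}}-1$, we may assume $n\geq m$. Put $\tau:=\gamma_\alpha^{p^n}$, and write $\chi(\tau)=1+p^su$ with $u\in\Zp^\times$. By \'etaleness,
\[
\Ker\psi_\alpha=\bigoplus_{0<j<p^s,\ p\nmid j}(1+X_\alpha)^j\varphi_\alpha^s(D^\dagger)\ .
\]
Fix $j$ and put $b:=(1+X_\alpha)^{ju}$, so that $b-1\in X_\alpha\Zp[[X_\alpha]]^\times$. Then
\[
(\tau-1)\big((1+X_\alpha)^j\varphi_\alpha^s(y)\big)=(1+X_\alpha)^j\varphi_\alpha^s\big((b\tau-1)y\big)\ ,
\]
and
\[
b\tau-1=(b-1)(1+L)\qquad\text{with}\quad L:=\frac{b}{b-1}(\tau-1)\ .
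\]
It remains to see that $1+L$ is bijective on $D^\dagger$. Given $y\in D^\dagger$, choose $c'\geq c$ with $v_{\beta,c'}(y)>-\infty$ for all $\beta$. By \eqref{estgamma} the operator $L$ raises $v_{\alpha,c'}$ by at least $1$, so $Ly=-y$ forces $y=0$. By \eqref{other} it lowers none of the other $v_{\beta,c'}$. Hence $\sum_{l\geq0}(-L)^ly$ converges for $v_{\alpha,c'}$ to an element of $D^\dagger$, and this element is a preimage of $y$.
\end{proof}

\begin{pro}\label{phipsi}
For $N=D^\dagger$ and for $N=D$ there are natural quasi-isomorphisms $\Phi\Gamma^\bullet(N)\to\Psi\Gamma^\bullet(N)$ and $\Phi\Gamma_n^\bullet(N)\to\Psi\Gamma_n^\bullet(N)$. They commute with the maps $\nu_n$ and with the inclusion $D^\dagger\subseteq D$.
\end{pro}
\begin{proof}
Let $N'$ be $N^C$ in the first case and $N$ in the second. The pair $(\mathrm{id},-\psi_\alpha)$ is a morphism $K(\varphi_\alpha-1;N')\to K(\psi_\alpha-1;N')$. It is surjective because $\psi_\alpha\varphi_\alpha=1$, and its kernel is $\Ker(\psi_\alpha|_{N'})$ placed in degree $1$. Adjoin the other $2d-1$ operators. One of them is $\gamma_\alpha-1$, resp.\ $\gamma_\alpha^{p^n}-1$, which is bijective on this kernel by Lemma \ref{kerpsi}. So the resulting map is a quasi-isomorphism. Do this for each $\alpha$ in turn. The compatibilities are clear from the construction.
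\end{proof}

\begin{thm}\label{overherr}
The inclusions $\Psi\Gamma^\bullet(D^\dagger)\to\Psi\Gamma^\bullet(D)$ and $\Phi\Gamma^\bullet(D^\dagger)\to\Phi\Gamma^\bullet(D)$ are quasi-isomorphisms, and all four complexes compute $H^\bullet(G,T)$.
\end{thm}
\begin{proof}
The quasi-isomorphism $\Psi^\bullet(D^\dagger)\to\Psi^\bullet(D)$ remains one on $C$-invariants by Lemma \ref{Cacyclic}, and then also after adjoining the $\gamma_\alpha-1$. Now apply Proposition \ref{phipsi} and Corollary \ref{herr}.
\end{proof}

\subsection{Iwasawa cohomology}

\begin{thm}\label{iwasawa}
There is an isomorphism $h^{i-d}\Psi^\bullet(\DD(T))\cong H^i_{Iw}(G,T)$, natural in $T$. On finite modules it is an isomorphism of $\delta$-functors.
\end{thm}
\begin{proof}
By Corollary \ref{herr} and Proposition \ref{phipsi} we have $H^i_{Iw}(G,T)=\varprojlim_nh^i\Psi\Gamma_n^\bullet(D)$, with transition maps \eqref{nu}. The copies $(R,S)$ with $S=\Delta$ form a subcomplex $\Psi^{\bullet-d}(D)$ of $\Psi\Gamma_n^\bullet(D)$, on which $\nu_n$ is the identity. This gives a map
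\[
h^{i-d}\Psi^\bullet(D)\longrightarrow\varprojlim_nh^i\Psi\Gamma_n^\bullet(D)\ .
\]
It comes from natural maps of complexes, so it is natural and respects connecting homomorphisms.

To prove that it is bijective, we may restrict to $n\geq m$ and, by Proposition \ref{compact}, replace $D$ by $M$ on both sides. Inverse limits are exact on compact abelian groups, so the target becomes $h^i\big(\varprojlim_n\Psi\Gamma_n^\bullet(M)\big)$. Consider a copy $(R,S)$ with some $\alpha\notin S$. In $\mathbb{Z}[\gamma_\alpha^{p^n}]$ we have $\nu_{\alpha,n}\equiv p$ modulo $\gamma_\alpha^{p^n}-1$. So by \eqref{estgamma} and \eqref{other}, each transition map raises $v_{\alpha,c}$ on this copy by at least $1$. As $v_{\alpha,c}\geq-k$ on $M$, the inverse limit of this copy is zero. Therefore $\varprojlim_n\Psi\Gamma_n^\bullet(M)=\Psi^{\bullet-d}(M)$.
\end{proof}

We collect the results on cohomology.

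\begin{cor}\label{summary}
Let $W$ be an object of $\Rep_{\Zp}(G)$ or of $\Rep_{\Qp}(G)$. For all $i\geq0$ there are isomorphisms, natural in $W$,
\begin{align*}
H^i(G,W)&\cong h^i\Phi\Gamma^\bullet(\DD(W))\cong h^i\Psi\Gamma^\bullet(\DD(W))\\
&\cong h^i\Phi\Gamma^\bullet(\DD^\dagger(W))\cong h^i\Psi\Gamma^\bullet(\DD^\dagger(W))\ ,\\
H^i_{Iw}(G,W)&\cong h^{i-d}\Psi^\bullet(\DD(W))\cong h^{i-d}\Psi^\bullet(\DD^\dagger(W))\ .
\end{align*}
\end{cor}
\begin{proof}
Over $\Zp$ this is Theorems \ref{overherr} and \ref{iwasawa} together with Proposition \ref{compact}. Over $\Qp$, choose a $G$-stable lattice and invert $p$.
\end{proof}

\end{document}
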